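# A short proof of the Bando–Siu conjecture for holomorphic vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob and Sibley proved that the Yang–Mills flow on a holomorphic vector bundle over a compact Kähler manifold converges, in Uhlenbeck's sense, to the double dual of the graded Harder–Narasimhan–Seshadri sheaf. We give a short proof, based on an elementary growth estimate for exterior powers of the complex gauge transformations along the flow. It uses no resolution of singularities, no approximate critical metrics and no regularity theory for weakly holomorphic subbundles. The convergence of the mean curvature, the Atiyah–Bott formula and the Donaldson–Uhlenbeck–Yau theorem all follow from the same argument.

## 1. Introduction

### The theorem

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$. We normalize the volume measure to have mass one, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and the real $L^2$ inner product. The mean curvature of a Hermitian holomorphic bundle $W$ is $K_W=\sqrt{-1}\,\Lambda F_W$. For a torsion-free coherent sheaf $\mathcal F$, put $\deg\mathcal F=\int_X K_{\det\mathcal F}$ and $\mu(\mathcal F)=\deg\mathcal F/\operatorname{rk}\mathcal F$.

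Let $E$ be a Hermitian holomorphic bundle of rank $r$ on $X$. Fix a Harder–Narasimhan–Seshadri filtration
$$0=S_0\subset S_1\subset\dots\subset S_N=E .$$
Thus the quotients $Q_i=S_i/S_{i-1}$ are torsion-free and stable, and their slopes are nonincreasing. Put $\operatorname{Gr}(E)=\bigoplus_i Q_i$. The Harder–Narasimhan type $\mu_1\ge\dots\ge\mu_r$ lists each $\mu(Q_i)$ with multiplicity $\operatorname{rk}Q_i$.

Let $A_t$ solve the Yang–Mills flow $\dot A=-d_A^*F_A$, starting at the Chern connection of $E$. Write $E_t$ for the same Hermitian bundle with holomorphic structure $\bar\partial_{A_t}$, and put $K_t=K_{E_t}$. Define $g_t$ by
$$\dot g_t=-K_tg_t,\qquad g_0=\mathrm{id}.\tag{1}$$
Then $g_t:E\to E_t$ is a holomorphic isomorphism (see §3). Let $\pi_{i,t}$ be the orthogonal projection onto $g_tS_i$, defined where $S_i$ is a subbundle, and set
$$\Psi_t=\sum_i\mu(Q_i)\,(\pi_{i,t}-\pi_{i-1,t}).$$
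Terms of equal slope telescope, so $\Psi_t$ depends only on the Harder–Narasimhan filtration of $E_t$.

A *limit of the flow* consists of:

- times $t_j\to\infty$;
- a closed set $Z\subset X$ of finite $(2n-4)$-dimensional Hausdorff measure, empty if $n=1$;
- a Hermitian holomorphic bundle $E_\infty$ on $X^\circ=X\setminus Z$ whose Chern connection $A_\infty$ is Yang–Mills, such that $A_{t_j}\to A_\infty$ in $C^\infty_{\rm loc}(X^\circ)$ after unitary gauge transformations.

By Hong and Tian, limits exist with $Z$ equal to the bubbling set $Z_{\rm an}$. By Bando and Siu, $E_\infty$ extends to a reflexive sheaf $\hat E_\infty$ on $X$. These two results, stated in §2, set up the problem, which is to identify $\hat E_\infty$.

**Theorem.**

**(a)** *For every limit of the flow, $\operatorname{Gr}(E)$ is locally free on $X^\circ$, and*
$$E_\infty\cong \operatorname{Gr}(E)|_{X^\circ},\qquad \hat E_\infty\cong\operatorname{Gr}(E)^{**}.$$

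**(b)** *For $1\le p<\infty$, we have $\|K_t-\Psi_t\|_{L^p}\to0$ as $t\to\infty$.*

**(c)** *The Atiyah–Bott formula holds:*
$$\inf_A\|\Lambda F_A\|^2=\sum_{a=1}^r\mu_a^2=\max_{\mathcal F_\bullet}\sum_i\operatorname{rk}(\mathcal F_i/\mathcal F_{i-1})\,\mu(\mathcal F_i/\mathcal F_{i-1})^2 .$$
*Here $A$ runs over the integrable unitary connections whose holomorphic structure is isomorphic to $E$, and $\mathcal F_\bullet$ runs over the filtrations of $E$ with torsion-free quotients of decreasing slopes.*

Together with the two quoted results, (a) is the main theorem (Theorem 3) of Jacob [J3] and its corollary $Z_{\rm alg}\subset Z_{\rm an}$. Part (b) with $p=2$ and part (c) are his Theorems 1 and 2.

### Previous work

The statement was proposed by Atiyah and Bott [AB] for curves and by Bando and Siu [BS] in general. It was proved for curves by Daskalopoulos [Da], for surfaces by Daskalopoulos and Wentworth [DW], and in all dimensions by Jacob [J1, J2, J3] and by Sibley [Si]. It has since been extended to reflexive sheaves [LZZ], to reflexive Higgs sheaves [JZ] and to certain non-Kähler manifolds [CLZZ]. We do not treat those extensions.

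The known proofs have two difficult steps.

The first is to show that the eigenvalues of the limiting mean curvature are the $\mu_a$.

- Jacob regularizes the filtration by blow-ups and bounds a modified Donaldson functional from below.
- Sibley resolves the filtration by Hironaka's theorem and builds approximate critical metrics from Hermitian–Einstein metrics on the quotients.
- Chen, Li, Zhang and Zhang [CLZZ] use approximate critical metrics obtained from the Uhlenbeck–Yau continuity method.

The second is to construct the isomorphism. In [DW], [J2] and [Si] this is an induction through quotient sheaves whose induced metrics are singular. Sibley controls these metrics with a second, degenerate flow on the blow-up.

### What is new

The theorem is known; the contribution is the proof. To my knowledge, the following arguments for the two steps are new.

1. Let $\lambda_1\ge\dots\ge\lambda_r$ be the limiting eigenvalues. Comparing the flow with its own time translate gives
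$$\big\|{\textstyle\bigwedge^k} g_T^{-1}\big\|\ge e^{T(\lambda_1+\dots+\lambda_k)} .$$
When $\lambda_k>\lambda_{k+1}$, this forces a rescaled limit of $\bigwedge^kg_t^{-1}$ to define a subsheaf of $E$ of rank $k$ and degree at least $\lambda_1+\dots+\lambda_k$. This identifies the eigenvalues.

2. Each $\det S_{i-1}\otimes Q_i$ maps to an exterior power of $E$, which is a vector bundle on all of $X$ with bounded mean curvature along the flow. Taking limits there treats each stable factor directly. No induction is needed, and no metric is ever induced on $S_i$ or $Q_i$.

Several ingredients are classical. Comparing two solutions of the flow, and rescaling holomorphic maps to obtain a nonzero limit, are ideas of Donaldson [Do], the latter developed in [DW]. Extracting subsheaves from degenerating gauge transformations goes back to [Do, UY]. Applying the Bochner formula to $\det S\to\bigwedge^kE$ is the Kobayashi–Lübke argument [Ko]. The growth estimate is modelled on escape-rate results for gradient flows of convex functions in nonpositive curvature; see [GRS, Xi, HS].

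## 2. Background

The following facts are quoted. Those in (F1)–(F3) do not involve stability.

**(F1) Existence and compactness.** The flow has a smooth integrable solution for all $t\geq 0$ [Do]. Every sequence of times tending to infinity has a subsequence that gives a limit of the flow [HT], with
$$Z=Z_{\rm an}=\bigcap_{0<\rho\le\rho_0}\Big\{x:\ \liminf_{j\to\infty}\rho^{4-2n}\int_{B_\rho(x)}|F_{A_{t_j}}|^2\ge\varepsilon_0\Big\}$$
for suitable $\rho_0,\varepsilon_0>0$. See also [CCH, Theorem 1.5].

We never use this formula for $Z$. When passing to further subsequences we keep $Z$ and $E_\infty$ fixed. We suppress the unitary gauge transformations from the notation.

**(F2) Removable singularities** [BS, Theorem 2]. Let $Z$ be closed, of finite $(2n-4)$-dimensional measure. Call a Hermitian holomorphic bundle $W$ on $X^\circ$ *admissible* if $F_W\in L^2$ and $K_W$ is bounded. Then $W$ extends to a reflexive sheaf $\hat W$ on $X$, and local sections of $\hat W$ have locally bounded norm, also near $Z$.

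Admissibility is inherited by duals, tensor products, exterior powers and parallel subbundles.

**(F3) Small sets.** Such a set $Z$ has measure zero and connected complement. Since its $(2n-2)$-dimensional measure vanishes, there are Lipschitz cutoffs $\chi_\nu$, compactly supported in $X^\circ$ and eventually equal to $1$ on each compact subset, with $\|d\chi_\nu\|\to0$.

Holomorphic functions extend across $Z$ [Sh]. A reflexive sheaf is locally the kernel of a map of free sheaves. Hence any morphism from a coherent sheaf to a reflexive sheaf, defined over $X^\circ$, extends uniquely over $X$. In particular, reflexive extensions are unique.

**(F4) Sheaves** [Ko, Chapter V]. A reflexive sheaf of rank one is a line bundle. For $\mathcal F$ torsion-free of rank $k$, we have $\det\mathcal F=(\bigwedge^k\mathcal F)^{**}$. A subsheaf $S\subset E$ is *saturated* if $E/S$ is torsion-free. It is then a subbundle outside an analytic set of codimension at least two.

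We record two elementary consequences. First, put $m_k=\mu_1+\dots+\mu_k$. A subsheaf $S\subset E$ is filtered by the $S\cap S_i$, with quotients contained in the $Q_i$. Therefore
$$\deg S\le m_{\operatorname{rk}S},\quad\text{with equality for }S=S_i.\tag{2}$$

Second, there is the *Plücker correspondence*. Let $D$ be a line bundle on $X$, and let $\sigma:D\to\bigwedge^kE$ be a nonzero holomorphic map whose values are decomposable $k$-vectors. Then
$$S_\sigma=\ker\big(\sigma\wedge\cdot\,:E\to D^*\otimes{\textstyle\bigwedge^{k+1}}E\big)$$
is saturated of rank $k$, and it is a subbundle wherever $\sigma\neq0$. By continuity, $\sigma$ takes values in $\bigwedge^kS_\sigma$ wherever $S_\sigma$ is a subbundle. By Hartogs' theorem it therefore gives a nonzero map $D\to\det S_\sigma$ on $X$.

Conversely, a saturated $S\subset E$ of rank $k$ gives such a map $\sigma_S:\det S\to\bigwedge^kE$. We have $S_{\sigma_S}=S$, since both sheaves are saturated and they agree generically.

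## 3. The growth estimate

The Kähler identities give $d_A^*F_A=(\partial_A-\bar\partial_A)K$. On sections of any Hermitian holomorphic bundle $W$, they give $\nabla^*\nabla=\sqrt{-1}\,\Lambda(\bar\partial\partial-\partial\bar\partial)$. In particular,
$$\nabla^*\nabla s=K_Ws\qquad\text{for every holomorphic section $s$ of $W$}.\tag{3}$$
Along the flow we obtain
$$\dot A=(\bar\partial_A-\partial_A)K,\qquad \dot K=\sqrt{-1}\,\Lambda d_A\dot A=-\nabla^*\nabla K.\tag{4}$$
By (1) and (4), the operator $g_t^{-1}\circ\bar\partial_{A_t}\circ g_t$ has zero time derivative. So $g_t:E\to E_t$ is holomorphic.

For any limit, the Yang–Mills equation says that $K_\infty=K_{E_\infty}$ is parallel. Its eigenvalues are therefore constants $\lambda_1\ge\dots\ge\lambda_r$. Since $\|F_{A_t}\|$ is nonincreasing, Fatou's lemma shows that $E_\infty$ is admissible.

**Lemma 1.** *The endomorphisms $K_t$ are uniformly bounded, $\|K_t\|$ is nonincreasing, and*
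$$\int_0^\infty\big(\|\nabla K_t\|^2+\|\dot K_t\|^2\big)\,dt<\infty .$$
*For each integer $p\ge1$ we have $\int_X\operatorname{tr}K_t^p\to\sum_a\lambda_a^p$. In particular, the $\lambda_a$ are the same for all limits.*

*Proof.* By (4), $(\partial_t+d^*d)|K|^2=-2|\nabla K|^2$. The maximum principle bounds $|K|$. Integration shows that $\|K\|$ is nonincreasing and that $\|\nabla K\|^2$ is integrable in time. Since $|\dot A|=|\nabla K|$,
$$\frac d{dt}\|\nabla K\|^2=2\langle\nabla\dot K+[\dot A,K],\nabla K\rangle\le-2\|\dot K\|^2+C\|\nabla K\|^2 .$$
So $\|\dot K\|^2$ is integrable too. Finally,
$$\Big|\frac d{dt}\int_X\operatorname{tr}K^p\Big|=p\,\big|\langle\nabla (K^{p-1}),\nabla K\rangle\big|\le C_p\|\nabla K\|^2 .$$
Hence $\int_X\operatorname{tr}K_t^p$ converges as $t\to\infty$. By bounded convergence along $t_j$, its limit is $\sum_a\lambda_a^p$. These power sums determine the $\lambda_a$. ∎

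Put $\ell_k=\lambda_1+\dots+\lambda_k$. The case $p=1$ gives $\ell_r=\deg E=m_r$. Let $K_t^{(k)}$ be the mean curvature of $\bigwedge^kE_t$, which is $K_t$ acting as a derivation. The largest eigenvalue of $K_\infty^{(k)}$ is $\ell_k$. Homomorphisms carry the Hilbert–Schmidt norm.

**Lemma 2 (growth).** *For all $T\ge0$ and $1\le k\le r$,*
$$\big\|{\textstyle\bigwedge^k}g_T^{-1}\big\|\ge e^{T\ell_k}.$$

*Proof.* Let $u(t,s)=\bigwedge^k(g_tg_{t+s}^{-1})$. This is a holomorphic section of $W=\operatorname{Hom}(\bigwedge^kE_{t+s},\bigwedge^kE_t)$. By (1),
$$\partial_tu=-K_t^{(k)}u+uK_{t+s}^{(k)}=-K_Wu,\qquad \partial_su=uK^{(k)}_{t+s},\qquad u(t,0)=\mathrm{id}.$$
The first equation and (3) give $\partial_t\|u\|^2=-2\|\nabla u\|^2\le0$.

The second equation bounds $|u(t,s)|$ for $0\le s\le T$, uniformly in $t$. It also gives
$$u(t,T)-e^{TK_t^{(k)}}=\int_0^Tu(t,s)\big(K^{(k)}_{t+s}-K^{(k)}_t\big)e^{(T-s)K^{(k)}_t}\,ds .$$
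For $0\le s\le T$ we have $\|K_{t+s}-K_t\|^2\le T\int_t^\infty\|\dot K_\tau\|^2d\tau$. By Lemma 1, the integral above therefore tends to zero in $L^2$ as $t\to\infty$. Along any limit of the flow,
$$\big\|{\textstyle\bigwedge^k}g_T^{-1}\big\|=\|u(0,T)\|\ge\lim_j\|u(t_j,T)\|=\big\|e^{TK_\infty^{(k)}}\big\|\ge e^{T\ell_k}.\qquad∎$$

## 4. Two lemmas on holomorphic maps

Fix a limit of the flow. In the next lemma, $W_j$ is either $\bigwedge^kE_{t_j}$, or $\operatorname{Hom}(\bigwedge^kE_{t_j},B)$ for a fixed Hermitian holomorphic bundle $B$ on $X$. The bundle $W_\infty$ is formed in the same way from $E_\infty$. Thus $W_j\to W_\infty$ smoothly on $X^\circ$, and the $K_{W_j}$ are uniformly bounded on $X$.

**Lemma 3 (nonzero limits).** *Let $\mathcal F$ be a coherent sheaf on $X$, and let $f_j:\mathcal F\to W_j$ be nonzero morphisms. After multiplying the $f_j$ by positive constants and passing to a subsequence, there is a nonzero morphism $f:\mathcal F|_{X^\circ}\to W_\infty$ with the following property. For each open $U\subset X$ and each $e\in\mathcal F(U)$, the sections $f_j(e)$ are uniformly bounded on compact subsets of $U$ and converge to $f(e)$ in $C^\infty_{\rm loc}(U\setminus Z)$.*

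*Proof.* Choose finitely many pairs of open sets $U'_\alpha\Subset U_\alpha$ such that the $U'_\alpha$ cover $X$ and $\mathcal F$ is generated near $\overline{U_\alpha}$ by finitely many sections $e_{\alpha a}$. Rescale so that
$$\max_{\alpha,a}\ \sup_{U'_\alpha}|f_j(e_{\alpha a})|=1 .$$
Near any point of $U'_\beta$, a local section $e$ is a combination of the $e_{\beta b}$ with holomorphic coefficients independent of $j$. This gives the asserted bounds. In particular, $f_j(e_{\alpha a})$ is uniformly bounded on the larger set $U_\alpha$.

By interior elliptic estimates for $\bar\partial$, along a subsequence each $f_j(e_{\alpha a})$ converges in $C^\infty_{\rm loc}(U_\alpha\setminus Z)$ to a holomorphic section of $W_\infty$. Then every $f_j(e)$ converges off $Z$, and the limits define a morphism $f$.

By (3), holomorphic sections $s$ of $W_j$ satisfy $d^*d|s|^2\le C|s|^2$, with $C$ independent of $j$. The mean value inequality [GT, Theorem 9.20] gives
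$$1\le C'\sum_{\alpha,a}\int_{U_\alpha}|f_j(e_{\alpha a})|^2 .$$
This inequality passes to the limit by bounded convergence, so $f\ne0$. ∎

Every line bundle $D$ on $X$ has a smooth metric with $K_D\equiv\deg D$, obtained by solving a Poisson equation. We use this metric in the next lemma.

**Lemma 4 (Bochner).** *Let $W$ be admissible on $X^\circ$, with $K_W\le c$ for a constant $c$. Let $D$ be a line bundle on $X$, and let $s:D|_{X^\circ}\to W$ be holomorphic and nonzero. Then $\deg D\le c$. If equality holds, then $s$ is parallel, hence nowhere zero, and $K_Ws=cs$.*

*Proof.* By (F3), $s$ extends to a map $D\to\hat W$. By (F2) it is bounded. Apply (3) to $D^*\otimes W$ and pair with $\chi_\nu^2s$. This gives
$$\|\nabla(\chi_\nu s)\|^2+\big\langle(\deg D-K_W)\chi_\nu s,\chi_\nu s\big\rangle=\int_X|d\chi_\nu|^2|s|^2\longrightarrow0 .$$
If $\deg D\ge c$, both terms on the left are nonnegative. So $\nabla s=0$ and $K_Ws=(\deg D)s$, which forces $\deg D=c$. ∎

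## 5. The limiting eigenvalues

**Proposition 5.** *Let $S\subset E$ be saturated of rank $k\ge1$. Then $\deg S\le\ell_k$.*

*If equality holds, then for any limit of the flow, $S$ is a subbundle over $X^\circ$. Along a subsequence, $g_{t_j}S$ converges pointwise on $X^\circ$ to a parallel subbundle $S^\infty\subset E_\infty$. Moreover $\det S^\infty\cong\det S|_{X^\circ}$, and the eigenvalues of $K_\infty$ on $S^\infty$ are $\lambda_1,\dots,\lambda_k$.*

*Proof.* Apply Lemma 3 to the maps $(\bigwedge^kg_{t_j})\circ\sigma_S$. We get a nonzero map $\sigma_\infty:\det S|_{X^\circ}\to\bigwedge^kE_\infty$. Since $K_\infty^{(k)}\le\ell_k$, Lemma 4 gives $\deg S\le\ell_k$.

Suppose equality holds. Then $\sigma_\infty$ is parallel and nowhere zero. A zero of $\sigma_S$ in $X^\circ$ would be a zero of $\sigma_\infty$, so $S$ is a subbundle over $X^\circ$.

Decomposable vectors form a closed cone, so $\sigma_\infty$ has decomposable values. It therefore identifies $\det S|_{X^\circ}$ with $\det S^\infty$ for a parallel subbundle $S^\infty$ of rank $k$. Convergence of the Plücker vectors means that $g_{t_j}S\to S^\infty$.

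The curvature preserves every parallel subbundle. Since $K_\infty^{(k)}\sigma_\infty=\ell_k\sigma_\infty$, the $k$ eigenvalues of $K_\infty$ on $S^\infty$ have sum $\ell_k$. So they are the $k$ largest. ∎

**Proposition 6.** *If $\lambda_k>\lambda_{k+1}$, then $E$ has a saturated subsheaf of rank $k$ and degree at least $\ell_k$.*

*Proof.* Let $\phi_t=\bigwedge^kg_t^{-1}$, a holomorphic section of $\operatorname{Hom}(\bigwedge^kE_t,\bigwedge^kE)$. By (1),
$$\frac d{dt}\log\|\phi_t\|=\frac{\langle\phi_tK_t^{(k)},\phi_t\rangle}{\|\phi_t\|^2}=:R(t).$$
Lemma 2 implies $\limsup_{t\to\infty}R(t)\ge\ell_k$. By (F1), choose a limit of the flow along which $R(t_j)$ tends to this upper limit. By Lemma 1, its eigenvalues are still the $\lambda_a$.

Apply Lemma 3 with $\mathcal F=\mathcal O_X$ and $B=\bigwedge^kE$. Along a subsequence, positive multiples of $\phi_{t_j}$ converge boundedly on $X^\circ$ to a nonzero holomorphic map $\phi:\bigwedge^kE_\infty\to\bigwedge^kE$. The quotient defining $R$ is unchanged by rescaling, so
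$$\langle\phi K_\infty^{(k)},\phi\rangle\ge\ell_k\|\phi\|^2.\tag{5}$$

Let $V\subset E_\infty$ be the sum of the eigenspaces for $\lambda_1,\dots,\lambda_k$. It is parallel and has rank $k$. On the line bundle $L=\bigwedge^kV$ we have $K_\infty^{(k)}=\ell_k$. On $L^\perp$ we have $K_\infty^{(k)}\le\ell_k-(\lambda_k-\lambda_{k+1})<\ell_k$. Hence (5) forces $\phi|_L\ne0$.

Each $\phi_t$ preserves decomposability, so $\phi|_L$ has decomposable values. By (F2)–(F4), $L$ extends to a line bundle $\hat L$ on $X$, and $\phi|_L$ extends to a map $\sigma:\hat L\to\bigwedge^kE$. The values of $\sigma$ are decomposable by continuity.

The Plücker correspondence now gives a saturated $S\subset E$ of rank $k$ and a nonzero map $\hat L\to\det S$. Apply Lemma 4 to the dual map $(\det S)^*|_{X^\circ}\to L^*$. Since $K_{L^*}=-\ell_k$, we get $\deg S\ge\ell_k$. ∎

**Corollary 7.** *We have $\lambda_a=\mu_a$ for all $a$.*

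*Proof.* The polygons $k\mapsto\ell_k$ and $k\mapsto m_k$ on $[0,r]$ are concave and have the same endpoints.

Each corner $k$ of the second polygon is the rank of some $S_i$. There $m_k=\deg S_i\le\ell_k$ by Proposition 5. By concavity, $m_k\le\ell_k$ for all $k$.

At each corner $k$ of the first polygon, Proposition 6 and (2) give $\ell_k\le m_k$. By concavity, this too holds for all $k$. ∎

## 6. Proof of the Theorem

Fix a limit of the flow. By (2) and Corollary 7, every nonzero $S_i$ attains equality in Proposition 5. So the $S_i$ are subbundles over $X^\circ$, and the $Q_i$ are locally free there. Along a subsequence, the flags $g_{t_j}S_\bullet$ converge to a flag of parallel subbundles
$$0=S_0^\infty\subset S_1^\infty\subset\dots\subset S_N^\infty=E_\infty .$$
Let $V_i$ be the orthogonal complement of $S_{i-1}^\infty$ in $S_i^\infty$. It is parallel, hence holomorphic and admissible. The eigenvalue statement in Proposition 5, together with Corollary 7, gives
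$$E_\infty=\bigoplus_iV_i,\qquad\operatorname{rk}V_i=\operatorname{rk}Q_i,\qquad K_{V_i}=\mu(Q_i)\,\mathrm{id}.\tag{6}$$

**Proof of (a).** Fix $i$. Put $k=\operatorname{rk}S_{i-1}$, $D=\det S_{i-1}$ and $\sigma=\sigma_{S_{i-1}}$. For $i=1$ this means $D=\mathcal O_X$ and $\sigma=1$. Since $\sigma\wedge S_{i-1}=0$, there is a nonzero morphism on $X$,
$$\tau:D\otimes Q_i\to{\textstyle\bigwedge^{k+1}}E,\qquad \xi\otimes[v]\mapsto\sigma(\xi)\wedge v .$$
Apply Lemma 3 to the maps $(\bigwedge^{k+1}g_{t_j})\circ\tau$. Over $X^\circ$ they take values in $\det(g_{t_j}S_{i-1})\wedge g_{t_j}S_i$. Their nonzero limit therefore takes values in
$$\det S_{i-1}^\infty\wedge S_i^\infty\ \cong\ \det S_{i-1}^\infty\otimes V_i\ \cong\ D|_{X^\circ}\otimes V_i .$$
Cancelling $D$ gives a nonzero holomorphic map $Q_i|_{X^\circ}\to V_i$. By (F2) and (F3), it extends to $f:Q_i\to\hat V_i$.

The image $I$ of $f$ is torsion-free, of some rank $q\ge1$. Its inclusion in $\hat V_i$ induces a nonzero map $\det I|_{X^\circ}\to\bigwedge^qV_i$. By (6) and Lemma 4,
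$$\deg I\le q\,\mu(Q_i).$$
But $I$ is a quotient of the stable sheaf $Q_i$. If $\ker f$ were nonzero, we would have $\mu(I)>\mu(Q_i)$. Hence $I\cong Q_i$, $q=\operatorname{rk}V_i$, and equality holds. By the equality case of Lemma 4, $\det f$ is nowhere zero on $X^\circ$.

Thus $Q_i|_{X^\circ}\cong V_i$. Summing over $i$ gives $\operatorname{Gr}(E)|_{X^\circ}\cong E_\infty$. Uniqueness of reflexive extensions gives $\operatorname{Gr}(E)^{**}\cong\hat E_\infty$. ∎

**Proof of (b).** By (6) and the convergence of the flags, both $\Psi_{t_j}$ and $K_{t_j}$ converge pointwise on $X^\circ$ to $K_\infty$. Both are uniformly bounded, so $\|K_{t_j}-\Psi_{t_j}\|_{L^p}\to0$. By (F1), every sequence of times tending to infinity has a subsequence to which this applies. ∎

**Proof of (c).** By Lemma 1 and Corollary 7, $\|K_t\|^2$ decreases to $\sum_a\mu_a^2$. This holds for the flow starting at any connection $A$ allowed in (c), and the flow stays among those connections. The first equality follows.

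For the second, let $\nu_1\ge\dots\ge\nu_r$ list the slopes of the quotients of $\mathcal F_\bullet$, repeated according to rank. Put $d_k=\nu_1+\dots+\nu_k$, so that $d_r=m_r$. If $\nu_k>\nu_{k+1}$, then $d_k$ is the degree of a subsheaf of rank $k$, so $d_k\le m_k$ by (2). Summation by parts gives
$$\sum_a\nu_a(\mu_a-\nu_a)=\sum_{k<r}(\nu_k-\nu_{k+1})(m_k-d_k)\ge0 .$$
By Cauchy–Schwarz, $\sum_a\nu_a^2\le\sum_a\mu_a^2$. The Harder–Narasimhan filtration attains equality. ∎

**Remark 1.** The Donaldson–Uhlenbeck–Yau theorem was not used, and it follows. If $E$ is stable, then (a) and (6) give an admissible Hermitian–Einstein metric on $E|_{X^\circ}$. By the last part of [BS, Theorem 2], such a metric extends smoothly wherever the reflexive extension is locally free. Here that is all of $X$.

**Remark 2.** In (c), "decreasing" must refer to the slopes of the quotients, as it does for the Harder–Narasimhan filtration. The condition $\mu(\mathcal F_1)>\mu(\mathcal F_2)>\cdots$ printed in [J3, §4] is too weak. For example, on $\mathbb P^1$ with $\deg\mathcal O(1)=1$, the bundle $\mathcal O(4)\oplus\mathcal O^{2}\oplus\mathcal O(-4)$ has a full flag with quotients of degrees $4,-1,1,-4$. This flag satisfies the printed condition, but its sum of squares is $34$, while $\sum_a\mu_a^2=32$.
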